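\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\sign}{sign}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\INA}{\operatorname{INA}}
\newcommand{\FNA}{\operatorname{FNA}}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Approximation of integral norm-attaining tensors]{Approximation of integral projective norm-attaining tensors by separation}
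\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Aliaga, Dantas, Guerrero-Viu, Jung and Rold\'an that integral projective norm-attaining tensors are norm limits of tensors with a finite optimal representation. One application of the Hahn--Banach separation theorem replaces their discretization of the Bochner integral. The proof involves only scalar integrals, so it remains valid without Bochner integrability. An example in the real space $L_\infty\widehat{\otimes}_\pi\ell_2^2$ shows that it thereby covers strictly more tensors.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be Banach spaces. The norm of a tensor $u\in X\pten Y$ is the infimum of $\sum_n\norm{x_n}\norm{y_n}$ over all expansions $u=\sum_n x_n\otimes y_n$. Dantas, Jung, Rold\'an and Rueda Zoca \cite{DJRR} began the study of the set $\NA_\pi(X\pten Y)$ of tensors for which some expansion is optimal. They showed that it is dense for many classical pairs of spaces, but not for all pairs. Further positive results appear in \cite{DGJR,GGR}.

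Aliaga, Dantas, Guerrero-Viu, Jung and Rold\'an \cite{ADGJR} placed this set between two others: the set $\FNA_\pi(X\pten Y)$ of tensors with an optimal finite expansion, and the set $\INA_\pi(X\pten Y)$ of tensors with an optimal representation as a Bochner integral. The latter can be strictly larger than $\NA_\pi(X\pten Y)$, as was shown by Han, Kim, Mart\'in and Rueda Zoca \cite{HKMR} and by Jung \cite{Jung}. Nevertheless, all three sets have the same closure, by the main approximation theorem of \cite{ADGJR} (Theorem 2.11 there):
\begin{equation}\label{eq:main}
\INA_\pi(X\pten Y)\subseteq\overline{\FNA_\pi(X\pten Y)}.
\end{equation}

The original proof, which is the only one we know of, constructs the approximating tensors. After removing two null sets, it picks a dense sequence in the range of the integrand and builds a Borel partition from it. It then integrates the resulting countably valued function, truncates the series so obtained, and estimates the two errors. A norming functional shows that the truncated sum is optimal.

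Our purpose is to show that this construction can be omitted altogether. Let $\norm{u}_\pi=1$, and consider the elementary tensors of the unit ball at which a fixed norming functional of $u$ equals $1$. Their convex hull is a \emph{convex} subset of $\FNA_\pi(X\pten Y)$. To place $u$ in its closure, it is therefore enough to test one functional at a time, and this only requires integrating a scalar inequality.

The ingredients are known. Detecting optimal representations by a norming functional comes from \cite[Theorem 3.1]{DJRR} and \cite[Proposition 2.4]{ADGJR}; we share this step with the original proof, and we prove what we need of it. The separation step is the classical argument for the mean value property of vector integrals (see \cite[Corollary II.2.8]{DU}). Convex hulls inside a face are also used in \cite[Lemma 2.1]{HKMR}, where the theorems of Krein--Milman and Haydon give density results in dual spaces. What we add is the observation that the first two ideas suffice for \eqref{eq:main}, and that strong measurability plays no role in it.

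Section \ref{section:ina} contains the proof of \eqref{eq:main} for arbitrary real or complex Banach spaces (Theorem \ref{thm:main}). We also include there a short proof of the result of \cite{ADGJR} on extreme points, which does not need the measure to be Radon. In Section \ref{section:scalar} we record the more general statement given by our proof of \eqref{eq:main}, and we exhibit a tensor outside $\INA_\pi$ to which it applies.

\subsection{Notation and preliminaries}

We write $B_X$ for the closed unit ball of $X$, and $\co(F)$ and $\overline{\co}(F)$ for the convex hull and the norm-closed convex hull of a set $F$. The space $X\pten Y$ is formed over the common scalar field of $X$ and $Y$; see \cite{Ryan} for background. Its unit ball contains the set
\[
A=\{x\otimes y: x\in B_X,\ y\in B_Y\}.
\]

To treat both scalar fields at once, a \emph{functional} will always be a bounded real-linear map into $\mathbb{R}$. We use the Hahn--Banach theorem in its two usual forms. First, every unit vector $u$ has a \emph{norming functional}, that is, a functional $f$ with $\norm{f}=f(u)=1$. Second, if $F\neq\emptyset$ and $u\notin\overline{\co}(F)$, then $\sup_F g<g(u)$ for some functional $g$.

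\section{Integral norm-attaining tensors}\label{section:ina}

\subsection{Definitions}
The following notions are taken from \cite[Section 2]{ADGJR}.

\begin{definition}\label{def:INA}
Put $\Omega=B_X\times B_Y$ and define $\varphi\colon\Omega\to A$ by $\varphi(x,y)=x\otimes y$. Let $u\in X\pten Y$.
\begin{itemize}
\item[(a)] We write $u\in\FNA_\pi(X\pten Y)$ if $u=\sum_{k=1}^n x_k\otimes y_k$ for finitely many vectors satisfying $\sum_{k=1}^n\norm{x_k}\norm{y_k}=\norm{u}_\pi$.
\item[(b)] We write $u\in\INA_\pi(X\pten Y)$ if, for some positive Borel measure $\mu$ on $\Omega$ with $\mu(\Omega)=\norm{u}_\pi$, the map $\varphi$ is Bochner integrable and $u=\int_\Omega\varphi\,d\mu$. Such a measure is said to \emph{witness} $u$.
\end{itemize}
\end{definition}

Functionals commute with Bochner integrals, so in case (b) we have
\begin{equation}\label{eq:scalar}
g(u)=\int_\Omega g\circ\varphi\,d\mu\qquad\text{for every functional $g$ on $X\pten Y$.}
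\end{equation}
The next proof uses no other property of the Bochner integral.

\subsection{Approximation by finite representations}

\begin{theorem}[{\cite[Theorem 2.11]{ADGJR}}]\label{thm:main}
For all real or complex Banach spaces $X$ and $Y$,
\[
\INA_\pi(X\pten Y)\subseteq\overline{\FNA_\pi(X\pten Y)}.
\]
\end{theorem}

\begin{proof}
Let $u$ be witnessed by $\mu$. Since $\FNA_\pi(X\pten Y)$ contains $0$ and is stable under positive scaling, we may assume that $\norm{u}_\pi=\mu(\Omega)=1$. Take any norming functional $f$ of $u$ and put
\[
F=\{z\in A: f(z)=1\}.
\]
Every convex combination $v=\sum_{k=1}^n\lambda_k\,x_k\otimes y_k$ of elements of $F$ belongs to $\FNA_\pi(X\pten Y)$, because
\[
1=f(v)\leq\norm{v}_\pi\leq\sum_{k=1}^n\norm{\lambda_kx_k}\norm{y_k}\leq 1.
\]
The function $1-f\circ\varphi$ is nonnegative and has integral $1-f(u)=0$. Hence $\varphi\in F$ almost everywhere, and in particular $F\neq\emptyset$. By \eqref{eq:scalar}, every functional $g$ satisfies
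\[
g(u)=\int_\Omega g\circ\varphi\,d\mu\leq\sup_F g.
\]
The separation theorem now gives $u\in\overline{\co}(F)\subseteq\overline{\FNA_\pi(X\pten Y)}$.
\end{proof}

An optimal series is an optimal integral with respect to a sum of point masses, so $\FNA_\pi\subseteq\NA_\pi\subseteq\INA_\pi$. We thus recover \cite[Corollary 2.12]{ADGJR}.

\begin{corollary}
The sets $\FNA_\pi(X\pten Y)$, $\NA_\pi(X\pten Y)$ and $\INA_\pi(X\pten Y)$ have the same norm closure. If one of them is dense, then so are the other two.
\end{corollary}

\subsection{Extreme points}
The next statement is independent of Theorem \ref{thm:main}. It is proved in \cite[Proposition 2.15]{ADGJR} for Radon witnessing measures, by shrinking neighborhoods of a point of the support. The general case can be deduced from that one through the separable reduction in \cite{Jung}. It also follows directly from the standard perturbation of a representing measure (compare \cite[Proposition 1.4]{Phelps}).

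\begin{proposition}
If $u\in\INA_\pi(X\pten Y)$ is an extreme point of $B_{X\pten Y}$, then $u\in A$.
\end{proposition}

\begin{proof}
We may assume that $X\pten Y\neq\{0\}$, so that $u$ is witnessed by a probability measure $\mu$. For a Borel set $E\subseteq\Omega$, the two functions $h_\pm=1\pm(\chi_E-\mu(E))$ are nonnegative and have integral $1$. Therefore both tensors
\[
\int_\Omega h_\pm\varphi\,d\mu=u\pm\int_E(\varphi-u)\,d\mu
\]
lie in the unit ball, and extremality gives $\int_E(\varphi-u)\,d\mu=0$. A Bochner integrable function whose integral over every measurable set is zero vanishes almost everywhere \cite[Corollary II.2.5]{DU}. Thus $\varphi=u$ almost everywhere, and $u\in A$.
\end{proof}

\section{A version without Bochner integrability}\label{section:scalar}

In \cite[Section 3]{ADGJR}, Definition \ref{def:INA}(b) is extended to other topologies on $B_X\times B_Y$, with Bochner integrability still required. The proof of Theorem \ref{thm:main} uses neither a topology on $\Omega$ nor the particular form of $\varphi$. It therefore establishes, word for word, the following statement, which includes all of those variants.

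\begin{theorem}\label{thm:scalar}
Let $u\in X\pten Y$ have norm $1$, let $(\Omega,\Sigma,\mu)$ be any probability space, and let $\varphi\colon\Omega\to A$ be any map. Suppose that, for every functional $g$, the function $g\circ\varphi$ is measurable and has integral $g(u)$. Then, for every norming functional $f$ of $u$, the set $F=\{z\in A:f(z)=1\}$ contains $\varphi(\omega)$ for almost every $\omega$, and
\[
u\in\overline{\co}(F)\subseteq\overline{\FNA_\pi(X\pten Y)}.
\]
\end{theorem}

We finish by showing that these hypotheses do not force $u$ to belong to $\INA_\pi(X\pten Y)$. We combine two familiar objects. One is a curve of step functions that is Riemann integrable but not strongly measurable, an idea going back to Graves \cite{Graves}. The other is a functional of the kind used for $L_1$-spaces in \cite[Remark 5.7(2)]{Godefroy} and \cite[Section 4.2]{ADGJR}.

\begin{example}\label{example}
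Consider the real spaces $X=L_\infty[0,\pi]$ and $Y=\ell_2^2$. There is a tensor $u\in X\pten Y$ that satisfies the hypotheses of Theorem \ref{thm:scalar} and does not belong to $\INA_\pi(X\pten Y)$.
\end{example}

\begin{proof}
The rule $(x\otimes y)(s)=x(s)y$ identifies $X\pten Y$ with $L_\infty([0,\pi],Y)$, and $\norm{v}_\infty\leq\norm{v}_\pi\leq2\norm{v}_\infty$ for all $v$. For $s,t\in[0,\pi]$ put
\[
e(t)=(\cos t,\sin t),\qquad x_t(s)=\sign(t-s),\qquad u(s)=\tfrac{2}{\pi}\,e'(s),
\]
and let $\psi(t)=x_t\otimes e(t)\in A$.

For fixed $s$, the function $t\mapsto x_t(s)e(t)$ has total variation at most $\pi+2$, and its integral is
\[
\int_s^\pi e(t)\,dt-\int_0^s e(t)\,dt=2e'(s)=\pi u(s).
\]
Its Riemann sums of mesh $\delta$ are thus within $(\pi+2)\delta$ of $\pi u(s)$, uniformly in $s$. So the Riemann sums of $\psi$ converge in norm to $\pi u$. Consequently, for every functional $g$, the function $g\circ\psi$ is Riemann integrable, hence Lebesgue integrable, and
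\[
g(u)=\frac1\pi\int_0^\pi g(\psi(t))\,dt.
\]
In particular, $\norm{u}_\pi\leq1$.

Now define $f(v)=\frac12\int_0^\pi\langle v(s),e'(s)\rangle\,ds$, so that $f(u)=1$. Each element of $A$ can be written as $x\otimes e(t)$ with $x\in B_X$ and $0\leq t<\pi$, and
\[
f(x\otimes e(t))=\frac12\int_0^\pi x(s)\sin(t-s)\,ds\leq\frac12\int_0^\pi|\sin(t-s)|\,ds=1,
\]
with equality exactly when $x=x_t$ almost everywhere. Hence $\norm{f}=\norm{u}_\pi=1$. Theorem \ref{thm:scalar} therefore applies to $u$, the map $\psi$ and normalized Lebesgue measure, and $F=\{\psi(t):0\leq t<\pi\}$.

If $0\leq t<r<\pi$, then evaluating on the intervals $(t,r)$ and $(r,\pi)$ gives
\[
\norm{\psi(t)-\psi(r)}_\pi\geq\max\{\norm{e(t)+e(r)},\norm{e(t)-e(r)}\}\geq\sqrt2.
\]
So every separable subset of $F$ is countable. Suppose that $u\in\INA_\pi(X\pten Y)$. With respect to a witnessing measure, the map $\varphi$ of Definition \ref{def:INA} takes values in $F$ almost everywhere, by Theorem \ref{thm:scalar}. Being Bochner integrable, it is also essentially separably valued. It follows that $u=\sum_n\lambda_n\psi(t_n)$ for countably many $t_n\in[0,\pi)$, where $\lambda_n\geq0$ and $\sum_n\lambda_n=1$. Differentiating this identity in $s$, in the sense of distributions on $(0,\pi)$, we obtain
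\[
-\frac2\pi\,e(s)\,ds=-2\sum_{n:\,t_n>0}\lambda_n\,e(t_n)\,\delta_{t_n}.
\]
The measure on the left is nonzero and absolutely continuous, while the one on the right is concentrated on a countable set. This is a contradiction.
\end{proof}

\begin{remark}
The discretization in \cite{ADGJR} starts from a sequence that is dense in the range of the integrand outside a null set. For the map $\psi$ above no such sequence exists, so that construction does not give Theorem \ref{thm:scalar}.
\end{remark}

\end{document}
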